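\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\rA{\mathrm A}
\newcommand\rD{\mathrm D}
\newcommand\rE{\mathrm E}
\newcommand\rO{\mathrm O}
\newcommand\cS{\mathcal S}
\newcommand\vac{\mathbf 1}
\newcommand\fg{\mathfrak g}
\newcommand\su{\mathfrak{su}}
\newcommand\so{\mathfrak{so}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\SO{\mathrm{SO}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Inn{Inn}
\DeclareMathOperator\Fer{Fer}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\diag{diag}
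\newcommand\define[1]{\emph{#1}}

\title{Supersymmetry is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $N{=}1$ structures on a free fermion algebra are the semisimple Lie algebras. We show that the basic structure theorems of that case hold in every SVOA. The superconformal vectors fall into finitely many orbits under inner automorphisms, and in a unitary SVOA each orbit has an essentially unique real form. Moreover, any two real superconformal vectors can be conjugated to the form $\tau_+ \pm \tau_-$ with anticommuting summands, and an approximate supersymmetry forces an exact one. We then decide, for every unimodular lattice of rank less than $24$, whether its SVOA is supersymmetric. Apart from $\bZ$ and $\bZ^2$, the only obstruction is a Ramond state of energy below $c/24$.
\end{abstract}
\maketitle

\section{Introduction}

Our main result describes the $N{=}1$ structures on an arbitrary SVOA:

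\begin{theoremA}
Let $V$ be an SVOA of central charge $c$, and let $\cS(V)$ be its set of superconformal vectors.
\begin{enumerate}
\item $\cS(V)$ is a smooth affine variety whose connected components are the orbits of $\Inn(V)$. There are finitely many of them, each of dimension $\dim V_1 - \dim V_{1/2}$.
\end{enumerate}
Suppose further that $V$ is unitary.
\begin{enumerate}\setcounter{enumi}{1}
\item Every component of $\cS(V)$ contains real vectors, and they form a single $K(V)$-orbit.
\item If $\tau,\tau' \in \cS(V)$ are real, then after moving $\tau'$ by an element of $K(V)$ we have
$$\tau = \tau_+ + \tau_-, \qquad \tau' = \tau_+ - \tau_-,$$
where $\tau_\pm$ are real super Virasoro vectors (one may be zero) whose fields anticommute.
\item On the nonzero real primary fields $a$ of spin $\frac32$, consider the function
$$\kappa(a) = \frac{9\,\|a\|^4}{2\,\|a_{(0)}a\|^2}.$$
Its critical points are the nonzero multiples of real super Virasoro vectors, and its critical values are their central charges. $\cS(V)$ is nonempty if and only if $\kappa(a) > c - \frac12$ for some $a$.
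\end{enumerate}
\end{theoremA}

No rationality or finite generation is assumed. One consequence, proved in \S\ref{subsec.compare}, is that a supersymmetry almost always splits in the presence of currents.

\begin{corollary}
Let $V$ be a unitary SVOA without free fermions. Suppose that some real $\tau \in \cS(V)$ is not a sum of two nonzero anticommuting real super Virasoro vectors. Then every superconformal vector is $\Inn(V)$-conjugate to $\pm\tau$, and the Lie algebra $V_1$ is $0$, $\mathfrak{gl}(1)$, or $\mathfrak{sl}(2)$.
\end{corollary}

These are the R-symmetries of the $N{=}1$, $N{=}2$, and small $N{=}4$ algebras. Our second theorem settles the existence question for holomorphic lattice SVOAs of central charge less than $24$.

\begin{theoremB}
Let $\Lambda$ be a positive definite unimodular lattice of rank $n$, with $3 \leq n \leq 23$. The lattice SVOA $V_\Lambda$ has a superconformal vector if and only if every characteristic vector of $\Lambda$ has norm at least $n/3$.
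\end{theoremB}

The statement is false for $n = 1$, $2$, and $24$.

Here are our conventions. An SVOA is a super vertex operator algebra $V = \bigoplus_{h \in \frac12\bZ_{\geq 0}} V_h$ over $\bC$, with each $V_h$ finite-dimensional of parity $(-1)^{2h}$, with $V_0 = \bC\vac$, and with conformal vector $\nu \neq 0$. We call $h$ the \define{spin}, and fields of spin $\frac12$ \define{free fermions}. For $a \in V_h$ we write $a(z) = \sum a_{(n)}z^{-n-1} = \sum a_n z^{-n-h}$, and we set $L_n = \nu_n$ and $\partial = L_{-1}$. A \define{super Virasoro vector} is an $a \in V_{3/2}$ such that the modes of $a$ and $\frac12 a_{(0)}a$ satisfy the Neveu--Schwarz relations. It is a \define{superconformal vector} if also $\frac12a_{(0)}a = \nu$, and $V$ is \define{supersymmetric} if it has one. The group $\Inn(V)$ is generated by the automorphisms $\exp(J_0)$ with $J \in V_1$.

Of unitarity \cite{AL17,CGH23} we use only the following. There is a positive definite Hermitian form $\langle\,,\rangle$ with $\|\vac\| = 1$ and $L_n^\dagger = L_{-n}$, and for each quasiprimary $a$ there is a quasiprimary $a^*$ of the same spin with $(a_n)^\dagger = (a^*)_{-n}$. We call $a$ \define{real} if $a^* = a$. The group $K(V)$ is generated by the $\exp(iJ_0)$ with $J \in V_1$ real. It acts unitarily and preserves reality. Finally, the \define{norm} of a lattice vector $\lambda$ is $\lambda\cdot\lambda$, and $\chi \in \Lambda$ is \define{characteristic} if $\chi\cdot\lambda \equiv \lambda\cdot\lambda \bmod 2$ for all $\lambda\in\Lambda$.

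The model for Theorem~A is the free fermion algebra $\Fer(m)$. Goddard and Olive identified its superconformal vectors with the semisimple Lie brackets on $\bC^m$ having a prescribed Killing form \cite{GO85}. In that case, part (1) is the rigidity and finiteness of semisimple Lie algebras, and part (2) is the existence and uniqueness of their compact forms. Other examples have been studied one at a time. Duncan showed that the $N{=}1$ structure on $V^{f\natural}$ is unique, with automorphism group $\mathrm{Co}_1$ \cite{Dun07}. Johnson-Freyd classified the real $N{=}1$ structures when $V$ has no free fermions and its even part is a simply connected WZW algebra not of type $\rE$, and found the larger groups of the Suzuki chain \cite{JF19}. That paper is our starting point. By part (2), its classification remains valid for complex superconformal vectors.

Uniqueness fails in general: Moore and Singh found inequivalent supercurrents in the ``beauty and the beast'' SVOA \cite{MS23}. As that algebra has $V_1 = 0$, part (1) shows that it has only finitely many supercurrents altogether. Carpi, Gaudio, and Hillier distinguish unitary $N{=}1$ SVOAs from $N{=}1$ SVOAs that happen to be unitary \cite[Theorem~7.9]{CGH23}. Part (2) shows that up to isomorphism there is no difference.

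Several of our methods have classical prototypes. The passage from infinitesimal rigidity to open orbits is that of Nijenhuis and Richardson \cite{NR66}. We find real forms by minimizing a norm along an orbit, as do Richardson \cite{Ric68} and Kempf and Ness \cite{KN79}. The function $\kappa$ is an odd analogue of the cubic function whose critical points are Virasoro vectors \cite{GHKO91,MN93}, and the corresponding ``superconformal master equation'' for currents and free fermions is studied in \cite{GHKO92}. The splitting in part (3) resembles the known splitting of the algebra $\mathcal{SW}(\frac32,\frac32)$; see for example \cite{BEHH92}. The uniqueness of ordinary conformal vectors is treated in \cite{Mor18}.

H\"ohn and M\"oller classified the holomorphic SVOAs with $c \leq 24$, subject to a uniqueness assumption at $c = 23\frac12$, and asked which are supersymmetric \cite{HM23}. Theorem~B answers this for the lattice SVOAs with $c<24$. For these it also confirms the proposal of Bae, Duan, and Lee that the Ramond bound $h \geq c/24$ should imply supersymmetry \cite{BDL21}. The main earlier source of examples was the ternary code construction of \cite{GJF18}, which requires the rank to be divisible by $4$. The lattice with root system $\rE_7^2$ is treated in \cite{JF19} by orbifolding free fermions, and our constructions develop that idea.

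Section~\ref{sec.rigid} proves part (1) of Theorem~A, and Section~\ref{sec.unitary} proves the other parts and the Corollary. Section~\ref{sec.lattice} proves Theorem~B. Section~\ref{sec.last} discusses rank $24$ and the type $\rE$ conjecture of \cite{JF19}, which we do not settle.

\section{Rigidity}\label{sec.rigid}

In \S\ref{subsec.fields} we reduce the Neveu--Schwarz relations to a single equation. In \S\ref{subsec.inner} we linearize it.

\subsection{Fields of spin $\frac32$}\label{subsec.fields}

For $a,b \in V_{3/2}$, define $(a,b) \in \bC$ by $a_{(2)}b = (a,b)\vac$. Skew-symmetry gives, for $J \in V_1$,
\begin{gather}
(b,a) = (a,b), \qquad b_{(1)}a = -a_{(1)}b, \qquad b_{(0)}a = a_{(0)}b - \partial(a_{(1)}b), \label{eq.skew}\\
J_0a = -a_{(0)}J + \partial(a_{(1)}J). \label{eq.skewJ}
\end{gather}
In particular $a_{(1)}a = 0$. Brackets will denote supercommutators.

\begin{lemma}
Let $a \in V_{3/2}$, and set $e = \frac12a_{(0)}a$ and $\hat a = e_0a$. Then $e_1a = 0$, $a_{1/2}e = \hat a$, and
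\begin{equation}\label{eq.NS}
[a_r,a_s] = 2e_{r+s} + \tfrac12(a,a)\bigl(r^2 - \tfrac14\bigr)\delta_{r+s,0}, \qquad
[e_m,a_r] = \tfrac23\bigl(\tfrac m2 - r\bigr)\hat a_{m+r}.
\end{equation}
Thus $a$ is a super Virasoro vector exactly when $\hat a = \frac32a$, and its central charge is then $c_a = \frac32(a,a)$.
\end{lemma}

\begin{proof}
The first relation in \eqref{eq.NS} is the commutator formula. It gives $e_1a = (a_{1/2})^2a = 0$, and so $a_{(1)}e = e_{(1)}a = \hat a$ by skew-symmetry. It also gives
$$e_{(0)}a = (a_{(0)})^2a = 2a_{(0)}e = 2\bigl(-e_{(0)}a + \partial\hat a\bigr),$$
so that $e_{(0)}a = \frac23\partial\hat a$. The commutator formula now yields the second relation. When $\hat a = \frac32a$, the Virasoro relations for the $e_m$ follow from \eqref{eq.NS} and the Jacobi identity; cf.~\cite[Lemma~5.9]{Kac98}.
\end{proof}

It follows that
$$\cS(V) = \{\tau \in V_{3/2} : \tau_{(0)}\tau = 2\nu\}$$
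is an affine variety. Each of its points is primary and has $(\tau,\tau) = \frac23c$.

\subsection{Every deformation is inner}\label{subsec.inner}

Fix $\tau \in \cS(V)$, and write $G_r = \tau_r$ and $D = G_{-1/2}$, so that $D^2 = \partial$. If $\partial v = 0$, then $v(z)$ is constant, and skew-symmetry gives $L_0v = 0$. Hence $\partial$, and therefore $D$, is injective on $V_h$ for every $h>0$.

\begin{proposition}
If $\sigma \in V_{3/2}$ satisfies $\tau_{(0)}\sigma + \sigma_{(0)}\tau = 0$, then $\sigma = -\frac12J_0\tau$ with $J = G_{1/2}\sigma$. The kernel of the map $J \mapsto J_0\tau$ on $V_1$ is $DV_{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq.skew} the hypothesis reads $2D\sigma = \partial J = D^2J$. Thus $2\sigma = DJ$. Apply $G_{1/2}$ and use $[G_{1/2},D] = 2L_0$ to get $2J = 2J - DG_{1/2}J$. So $DG_{1/2}J = 0$, and \eqref{eq.skewJ} gives $J_0\tau = -DJ = -2\sigma$.

For arbitrary $J \in V_1$, equation \eqref{eq.skewJ} says $J_0\tau = -D(J - DG_{1/2}J)$. If this vanishes, then $J \in DV_{1/2}$. Conversely, if $J = D\psi$ with $\psi \in V_{1/2}$, then $G_{1/2}J = \psi$, and so $J_0\tau = 0$.
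\end{proof}

\begin{proof}[Proof of Theorem~A(1)]
Let $Q(a) = a_{(0)}a - 2\nu$, and let $\pi$ be a linear projection of $V_2$ onto the image of $\mathrm dQ_\tau$. Near $\tau$, the zero set $Z$ of $\pi Q$ is a manifold with tangent space $\ker \mathrm dQ_\tau$, and it contains $\cS(V)$. The map $J \mapsto \exp(J_0)\tau$ takes values in $\cS(V)$, and by the Proposition it is a submersion to $Z$ at $J=0$. So the orbit of $\tau$, the variety $\cS(V)$, and the manifold $Z$ coincide near $\tau$.

Thus $\cS(V)$ is smooth and every orbit is open. Orbits are connected, so they are the connected components, and an affine variety has only finitely many of these. The second assertion of the Proposition gives their dimension.
\end{proof}

\section{Unitary SVOAs}\label{sec.unitary}

From now on $V$ is unitary. Let $P \subset V_{3/2}$ be the space of primary fields, and let $P_\bR$ be its real subspace. For $a,b \in P$ we have $(a,b) = \langle a^*,b\rangle$, so the two forms agree on $P_\bR$. Every field of spin $\frac12$ or $1$ is quasiprimary.

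\subsection{Critical pairs}\label{subsec.pairs}

Parts (2) and (3) of Theorem~A rest on the same calculation. In it, $\tau$ and $\tau'$ need not be real.

\begin{lemma}
Let $\tau,\tau' \in \cS(V)$, and suppose that $(J_0\tau,\tau') = 0$ for all real $J \in V_1$. Then $\tau_\pm = \frac12(\tau\pm\tau')$ are super Virasoro vectors, and their fields anticommute.
\end{lemma}

\begin{proof}
For $a,b \in P$ and real $J \in V_1$, the commutator formula gives
$$\langle J, a_{(1)}b\rangle = \langle \vac, J_1a_{1/2}b\rangle = (J_0a,b) + \langle\vac,(J_1a)_{3/2}b\rangle + \langle\vac,a_{1/2}J_1b\rangle.$$
The last term vanishes because $(a^*)_{-1/2}\vac = 0$. The middle term is $\langle\partial (J_1a)^*,b\rangle$, which vanishes because $L_1b = 0$. So the hypothesis says that $\tau_{(1)}\tau' = 0$.

By \eqref{eq.skew} we then have $\tau_{(n)}\tau' = \tau'_{(n)}\tau$ for all $n \geq 0$. Also $\tau_{(n)}\tau = \tau'_{(n)}\tau'$ for all $n \geq 0$. Hence $(\tau_+)_{(n)}\tau_- = 0$ for all $n\geq 0$, and the two fields anticommute.

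Put $e^\pm = \frac12(\tau_\pm)_{(0)}\tau_\pm$, so that $\nu = e^+ + e^-$. By \eqref{eq.NS}, $e^\mp_0$ commutes with the modes of $\tau_\pm$, and so it annihilates $\tau_\pm$. Therefore $e^\pm_0\tau_\pm = L_0\tau_\pm = \frac32\tau_\pm$, and the Lemma in \S\ref{subsec.fields} applies.
\end{proof}

\subsection{Real forms}\label{subsec.real}

We first note that the $K(V)$-orbits in $\cS(V) \cap P_\bR$ are open. Indeed, by \S\ref{subsec.inner}, a real solution $\sigma$ of the linearized equation at a real $\tau$ can be written $\sigma = J'_0\tau + iJ''_0\tau$ with $J',J''$ real. The first term lies in $iP_\bR$ and the second in $P_\bR$, so $\sigma = iJ''_0\tau$. The submersion argument from \S\ref{subsec.inner} now applies over $\bR$. Since $\cS(V) \cap P_\bR$ is a closed subset of the sphere $\|\tau\|^2 = \frac23c$, these orbits are compact manifolds.

\begin{proof}[Proof of Theorem~A(2)]
Let $C$ be a component of $\cS(V)$. It is a closed submanifold of $P$, so $N(\tau) = \|\tau\|^2$ is proper on $C$ and attains a minimum. We claim that every critical point $\tau$ of $N|_C$ is real.

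Taking adjoints in \eqref{eq.NS} shows that $\tau^* \in \cS(V)$. For real $J$, the operator $J_0$ is self-adjoint, and so
$$0 = \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\|\exp(tJ_0)\tau\|^2 = 2\langle\tau,J_0\tau\rangle = 2(J_0\tau,\tau^*).$$
By the Lemma in \S\ref{subsec.pairs}, $\frac12(\tau - \tau^*)$ is a super Virasoro vector. Write it as $ib$ with $b \in P_\bR$. Then $e^-_0b = \frac32b$, where by \eqref{eq.NS}
$$e^-_0 = -\tfrac12\bigl(b_{1/2}(b_{1/2})^\dagger + (b_{1/2})^\dagger b_{1/2}\bigr).$$
This operator is negative semidefinite. Hence $b = 0$, as claimed.

So $C$ has real points, and the only critical value of $N|_C$ is its minimum $\frac23c$. Each sublevel set $\{N \leq t\}$ with $t > \frac23c$ is therefore a deformation retract of all the larger ones \cite[Theorem~3.1]{Mil63}. Their union $C$ is connected, so each of them is connected. Their intersection $C \cap P_\bR$ is a nested intersection of compact connected sets, and so is connected. Since the $K(V)$-orbits in it are open, there is only one.
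\end{proof}

\subsection{Comparing two supersymmetries}\label{subsec.compare}

\begin{proof}[Proof of Theorem~A(3)]
The function $f(\sigma) = (\sigma,\tau)$ attains a maximum on the compact orbit $K(V)\tau'$. Move $\tau'$ to that point, or to any other critical point. Then $(J_0\tau',\tau) = 0$ for all real $J$, and the Lemma in \S\ref{subsec.pairs} applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
By hypothesis, at each critical point in the previous proof one of $\tau_\pm$ vanishes. So the only possible critical points of $f$, on any real orbit, are $\pm\tau$. Together with part (2) this proves the first assertion.

Let $\widetilde K$ be the simply connected group with Lie algebra $\{iJ : J \in V_1 \text{ real}\}$. Since $V_{1/2} = 0$, the Proposition in \S\ref{subsec.inner} shows that $\widetilde K \to K(V)\tau$ is a covering map. There is nothing more to prove if $\dim V_1 \leq 1$. Otherwise $K(V)\tau$ is a closed manifold of dimension at least $2$, carrying a function with exactly two critical points. By Reeb's theorem, which also holds for degenerate critical points \cite[\S4]{Mil63}, it is homeomorphic to a sphere. So $\widetilde K$ is itself a sphere, and must be $\mathrm{SU}(2)$.
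\end{proof}

\subsection{Approximate supersymmetry}\label{subsec.approx}

\begin{proof}[Proof of Theorem~A(4)]
Let $0 \neq a \in P_\bR$, and define $e$ and $\hat a$ as in \S\ref{subsec.fields}. Since $a$ is primary,
$$L_1e = \tfrac12a_{1/2}a = 0, \qquad \langle\nu,e\rangle = \tfrac12\langle\vac,L_2a_{-1/2}a\rangle = \tfrac34\|a\|^2.$$
In particular $e \neq 0$, so $\kappa(a) = 9\|a\|^4/(8\|e\|^2)$ is defined. We also have $L_1\hat a = [L_1,e_0]a = e_1a = 0$. Taking adjoints in \eqref{eq.NS} shows that $e$ and $\hat a$ are real. Thus $\hat a \in P_\bR$.

By \eqref{eq.skew}, the derivative of $\|e\|^2$ in the direction $b \in P_\bR$ is
$$2\operatorname{Re}\bigl\langle e,\; a_{(0)}b - \tfrac12\partial(a_{(1)}b)\bigr\rangle = 2\operatorname{Re}\langle a_{1/2}e,b\rangle = 2(\hat a,b).$$
So $a$ is a critical point of $\kappa$ exactly when $\hat a = \lambda a$ for some $\lambda\in\bR$. As $(\hat a,a) = 2\|e\|^2 > 0$, we have $\lambda>0$, and we may rescale $a$ so that $\lambda = \frac32$. Then $a$ is a super Virasoro vector, $\|e\|^2 = \frac34\|a\|^2$, and $\kappa(a) = \frac32\|a\|^2 = c_a$.

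For such an $a$, the operators $L_n - e_n$ commute with every $a_r$, hence with every $e_m$. They therefore generate from $\vac$ a unitary highest weight representation of the Virasoro algebra with central charge $c - c_a = 2\|\nu - e\|^2$. By \cite{FQS86} this number is either $0$ or at least $\frac12$.

If $\kappa$ exceeds $c - \frac12$ somewhere, apply this to a maximum of $\kappa$ on the unit sphere. We get $e = \nu$, so $\cS(V)$ is nonempty. Conversely, if $\cS(V)$ is nonempty, then it has a real point by part (2), and there $\kappa = c$.
\end{proof}

The constant $\frac12$ is sharp: $\Fer(4)$ is not supersymmetric, but its subalgebra $\Fer(3)$ is.

The proof also shows that supersymmetry is a deformation invariant. Consider a family of unitary SVOAs in which $P_\bR$ and $V_2$ form vector bundles, and in which $\nu$, the inner products, and the product $a_{(0)}b$ vary continuously. Then $c - \max\kappa$ is continuous and avoids the interval $(0,\frac12)$. So the supersymmetric members form an open and closed set.

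\section{Unimodular lattices}\label{sec.lattice}

This section proves Theorem~B. We use the following standard facts. Lattice SVOAs are unitary \cite{AL17}, $V_{\Lambda\oplus\Lambda'} = V_\Lambda\otimes V_{\Lambda'}$, and $V_{\bZ^n} = \Fer(2n)$. A sublattice $M \subset \Lambda$ of finite index gives a subalgebra $V_M \subset V_\Lambda$ with the same conformal vector. For a compact semisimple Lie algebra $\fg$, the structure constants define an $\Aut(\fg)$-fixed superconformal vector in $\Fer(\fg)$, and every real superconformal vector in a free fermion algebra is of this kind \cite{GO85}. So $V_{\bZ^n}$ is not supersymmetric for $n = 1,2$. It is for every $n \geq 3$, because $\su(2)^2$, $\su(3)$, and $\so(5)$ have dimensions $6$, $8$, and $10$.

\subsection{The Ramond bound}\label{subsec.ramond}

\begin{lemma}
If $\Lambda$ is unimodular of rank $n$ and $V_\Lambda$ is supersymmetric, then $\chi\cdot\chi \geq n/3$ for every characteristic vector $\chi$.
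\end{lemma}

\begin{proof}
By Theorem~A(2) there is a real superconformal vector $\tau = \sum_{\lambda\in\Lambda}\tau^\lambda$. Its homogeneous components satisfy $(\tau^\lambda)^* = \tau^{-\lambda}$. Regard $h = \chi/2$ as a real current, so that $\exp(2\pi ih_0)$ is the parity automorphism. Li's operator $\Delta(h,z)$ \cite{Li96} makes the vector space $V_\Lambda$ into a Ramond-sector module, on which the zero modes of $\nu$ and $\tau$ are
$$\widetilde L_0 = L_0 + h_0 + \tfrac12h\cdot h, \qquad \widetilde G_0 = \sum_\lambda \Bigl((\tau^\lambda)_{h\cdot\lambda} + (h_1\tau^\lambda)_{h\cdot\lambda}\Bigr).$$
Taking adjoints in $[h_m,\tau_r] = (h_0\tau)_{m+r} + m(h_1\tau)_{m+r}$ shows that $h_1\tau$ is real. So $\widetilde G_0$ is self-adjoint. Since $\widetilde G_0^2 = \widetilde L_0 - \frac n{24}$, we get $0 \leq \langle\vac,\widetilde G_0^2\vac\rangle = \frac18\chi\cdot\chi - \frac n{24}$.
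\end{proof}

Characteristic vectors have norm congruent to $n$ modulo $8$, and $n - 16 < n/3$ when $n<24$. So in this range the Lemma forces them all to have norm at least $n-8$. Elkies \cite{Elk95} showed that the lattices with this property are the $\Lambda'\oplus\bZ^j$, where $\Lambda'$ is either $0$ or one of fourteen lattices without vectors of norm $1$. Thirteen are named by their root systems, and the last is the shorter Leech lattice:
$$\rE_8,\ \ \rD_{12},\ \ \rE_7^2,\ \ \rA_{15},\ \ \rD_8^2,\ \ \rA_{11}\rE_6,\ \ \rD_6^3,\ \ \rA_9^2,\ \ \rA_7^2\rD_5,\ \ \rD_4^5,\ \ \rA_5^4,\ \ \rA_3^7,\ \ \rA_1^{22},\ \ \rO_{23}.$$
When $\Lambda' = \rE_8$, the bound in the Lemma says that $j \geq 4$.

Adding a summand $\bZ^k$ with $k \geq 3$ preserves supersymmetry. So to prove Theorem~B it suffices to construct superconformal vectors for:
\begin{itemize}
\item $\rE_8\oplus\bZ^j$ with $j = 4,5,6$;
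\item $\Lambda'\oplus\bZ^j$ with $j = 0,1,2$, for the twelve $\Lambda'$ of rank between $12$ and $22$;
\item $\rO_{23}$.
\end{itemize}
The Lemma also identifies the lattices that we construct. If $V_{\Lambda'\oplus\bZ^j}$ is supersymmetric of central charge less than $24$, and $\Lambda'\neq0$ has no vectors of norm $1$, then $\Lambda'$ is on Elkies' list. It is determined by its rank unless that rank is $18$ or $20$.

\subsection{Neighbours}\label{subsec.neighbours}

Let $N$ be a unimodular lattice and let $p \in \{2,3\}$. The group $N/pN$ acts on $V_N$ by $x \mapsto \exp(2\pi ix_0/p)$. A subgroup $A$ has fixed subalgebra $V_M$, where
$$M = \{\lambda \in N : \lambda\cdot x \equiv 0 \bmod p \text{ for all } x \in A\}.$$

\begin{lemma}
Suppose that $A$ fixes a superconformal vector of $V_N$. Suppose also that every $x \in N$ representing a nonzero element of $A$ has norm greater than $p^2$, and that this norm is divisible by $4$ if $p=2$ and by $3$ if $p=3$. Then there is a unimodular lattice $\Lambda \supset M$ consisting of one coset of $M$ inside $\frac1px + N$ for each $x \in A$. The SVOA $V_\Lambda$ is supersymmetric, and the vectors of norm $1$ in $\Lambda$ are those in $M$.
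\end{lemma}

\begin{proof}
Choose representatives $x_i$ of a basis of $A$, and choose $u_j \in N$ with $x_i\cdot u_j \equiv \delta_{ij} \bmod p$. By polarization, $x_i\cdot x_j \equiv 0 \bmod p$. Replacing each $x_i$ by $x_i + p\sum_jt_{ij}u_j$ changes $x_i\cdot x_j$ by $p(t_{ij} + t_{ji})$ modulo $p^2$. So we can make every $x_i\cdot x_j$ divisible by $p^2$; when $p=2$, the diagonal terms already are. Then $\Lambda = M + \sum_i\bZ\frac{x_i}p$ is integral. It is unimodular because $[\Lambda:M] = |A| = [N:M]$. The superconformal vector lies in $V_M \subset V_\Lambda$, and the vectors of $\Lambda\smallsetminus M$ have norm greater than $1$.
\end{proof}

\subsection{Existence from graded Lie algebras}\label{subsec.graded}

Let $A$ be a finite-dimensional $\bF_p$-vector space, and let $X$ be a multiset of $n$ elements of its dual $\hat A$. Call $X$ \define{admissible} if $A$ acts on some compact semisimple Lie algebra $\fg$ which, as a real representation, is the sum of the corresponding $n$ complex characters. We write unions of multisets additively, and $[a]$ for a singleton. Sums of admissible multisets are admissible.

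For $p=2$, a \define{line} $\ell = \ell(a,b)$ is the set of nonzero vectors in a two-dimensional subspace $\langle a,b\rangle$, and a \define{plane} $F$ is the set of nonzero vectors in a three-dimensional subspace. For $p=3$, let $\Pi = \{a,b,a+b,a-b\}$, where $a,b$ is a basis of $\bF_3^2$. The following multisets are admissible:
$$\begin{array}{c|l|l|l}
p & X & \fg & \text{Action} \\ \hline
2 & \ell & \su(2)^2 & \text{diagonal matrices in $\SO(3)$, on both factors} \\
2 & \ell + [0] & \su(3) & \text{diagonal matrices in $\SO(3)$} \\
2 & 2[a] + [0] & \su(2)^2 & \diag(1,-1,-1)\text{, on both factors} \\
2 & 2[a] + 2[0] & \su(3) & \diag(1,-1,-1) \\
2 & F & \fg_2 & \text{the $\bZ_2^3$-grading of the octonions} \\
3 & \Pi & \su(3) & \text{clock and shift matrices} \\
3 & \Pi + [0] & \so(5) & \text{$3$-torsion of a maximal torus} \\
3 & \Pi + 2[0] & \su(2)^4 & \text{a rotation in each factor}
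\end{array}$$

The \define{weight} of $f \in A$ is the number of $\xi \in X$ with $\xi(f) \neq 0$.

\begin{lemma}
Let $X$ be admissible of size $n$, containing $0$ exactly $j$ times. Suppose that the weights of all nonzero $f$ lie in $\{8,12\}$ if $p=2$, or in $\{12,15\}$ if $p=3$. Then $V_{\Lambda'\oplus\bZ^j}$ is supersymmetric for some unimodular $\Lambda'$ of rank $n-j$ without vectors of norm $1$. A nonzero element of multiplicity $m$ in $X$ gives a root subsystem of $\Lambda'$ of type $\rD_m$ if $p=2$, and of type $\rA_{m-1}$ if $p=3$.
\end{lemma}

\begin{proof}
Identify $\Fer(\fg)$ with $V_{\bZ^n}$ so that $f$ acts as $(\xi(f))_{\xi\in X} \in \bZ^n/p\bZ^n$. The norm of any representative is at least the weight of $f$, and is congruent to it modulo $4$ or $3$ respectively. So the Lemma in \S\ref{subsec.neighbours} applies. The lattice $M$ is the kernel of the map $\bZ^n \to \hat A$ sending the $k$th basis vector to the $k$th element of $X$, and the remaining assertions follow from this.
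\end{proof}

Taking $X = 8[a] + j[0]$, which is admissible for $j = 4,5,6$, settles $\rE_8\oplus\bZ^j$.

For the other cases, recall that the set $S$ of nonzero vectors in $\bF_2^4$ is a disjoint union of five lines. Writing vectors as integers through their binary digits, one such partition is
\begin{equation}\label{eq.spread}
\{1,2,3\},\quad\{4,8,12\},\quad\{5,10,15\},\quad\{6,11,13\},\quad\{7,9,14\}.
\end{equation}
In the next table, $\hat A$ is the span of $X$, and $\ell \neq \ell'$ are lines in a plane $F \subset S$. The vectors $a,b,u_1,u_2$ are a basis of $\bF_2^4$, and $u_3 = u_1+u_2$.
$$\begin{array}{c|l|l|l}
n & \Lambda' & X & \text{Weights} \\ \hline
12 & \rD_{12} & 4\ell & 8 \\
14 & \rE_7^2 & 2F & 8 \\
15 & \rA_{15} & S & 8 \\
16 & \rD_8^2 & 4\Pi & 12 \\
18 & \rD_6^3 & 6\ell & 12 \\
18 & \rA_9^2 & \sum_{i=1}^3\bigl(\ell(a,b+u_i) + \ell(b,a+u_i)\bigr) & 8,\ 12 \\
19 & \rA_7^2\rD_5 & F + 2\ell + 2\ell' & 8,\ 12 \\
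20 & \rD_4^5 & 2F + 2\ell & 8,\ 12 \\
20 & \rA_5^4 & 5\Pi & 15 \\
21 & \rA_3^7 & \text{the seven lines in $F$} & 12 \\
22 & \rA_1^{22} & S + F & 8,\ 12
\end{array}$$
To check the weights, note that a line, a plane, $S$, and $\Pi$ contribute $2$, $4$, $8$, and $3$ respectively, unless $f$ vanishes on them.

Each $X$ remains admissible after adding $[0]$ or $2[0]$. If $X$ contains two lines as summands, replace one or both by $\ell + [0]$. If it contains $\Pi$, replace that by $\Pi+[0]$ or $\Pi+2[0]$. The remaining case is $2F$. For $a \in F$, the multiset $2F+[0]$ is the sum of $2[a]+[0]$ and the four lines in $F$ that miss $a$, and one of those lines can absorb a second $[0]$.

It remains to justify the names in ranks $18$ and $20$. The multisets $6\ell$, $2F+2\ell$, and $5\Pi$ give the subsystems $\rD_6$, $\rD_4$, and $\rA_4$. These exclude $\rA_9^2$, $\rA_5^4$, and $\rD_4^5$ respectively.

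In the row labelled $\rA_9^2$, let $f_i \in A$ vanish on $b$ and $u_i$, and take the value $1$ on $a$ and on $u_k$ for $k \neq i$. Its support consists of eight coordinates: the three labelled $a$, the two labelled $a+b+u_i$, the one labelled $a+u_i$, and those labelled $b+u_k$ for $k \neq i$. These labels span $\hat A = \bZ^n/M$. So every coset of $M$ in $\frac12f_i + \bZ^n$ contains a vector with entries $\pm\frac12$ on this support and $0$ elsewhere. Let $r_i$ be such a vector in $\Lambda'$. It is a root.

Now $r_i$ is not orthogonal to the $\rD_3$ on the coordinates labelled $a$, nor to some root $s_i$ of the $\rD_2$ on the coordinates labelled $a+b+u_i$. So this $\rD_3$, the $r_i$, and the $s_i$ lie in one component of the root system. They span nine dimensions, since among them only $r_i$ involves the coordinate $a+u_i$. This excludes $\rD_6^3$.

\subsection{Existence for $\rA_{11}\rE_6$}\label{subsec.17}

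The last two lattices need two steps, with a change of maximal torus in between. Here the intermediate algebra is $V^{f\natural} = V_{\rD_{12}^+}$, on which $\Spin(24)$ acts. We say that an orthogonal transformation of order $3$ \define{rotates $k$ planes} if its fixed space has codimension $2k$.

Let $\fg = \su(2)^6\oplus\su(3)$. Let $\SO(3)$ act on each $\su(2) = \bR^3$ by rotations and on $\su(3)$ by conjugation. Under the Klein-four group of diagonal matrices,
$$\fg = \mathfrak t\oplus U_1\oplus U_2\oplus U_3, \qquad \dim\mathfrak t = 2, \quad \dim U_i = 8.$$
The superconformal vector of $\Fer(\fg)$ therefore lies in $W\otimes\Fer(\mathfrak t)$, where
$$W = \bigotimes_i\Fer(U_i)_{\mathrm{ev}} \;\oplus\; \bigotimes_i\Fer(U_i)_{\mathrm{odd}}.$$

Let $s \in \SO(3)$ be a cyclic permutation matrix. Let $y \in \Aut(\fg)$ permute the six copies of $\su(2)$ in two $3$-cycles and act on $\su(3)$ by conjugation by $\diag(1,\omega,\omega^2)$, where $\omega = e^{2\pi i/3}$. Then $s$ and $y$ commute and generate $A \cong \bF_3^2$. The element $s$ rotates $\mathfrak t$ and permutes the $U_i$ cyclically; we use it to identify them. The element $y$ fixes $\mathfrak t$ and rotates three planes in each $U_i$.

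We now extend this action from $W$ to $V^{f\natural}$. Let $\Spin(8)^3 \to \Spin(24)$ be block diagonal. Then $V^{f\natural}$ contains the extension of $\Spin(8)_1^3$ by the product of three positive half-spin modules, and triality, applied in the same way in each factor, identifies this extension with $W$ (cf.\ \cite[\S2.4]{JF19}). Let $\tilde s \in \Spin(24)$ be the lift of order $3$ of the cyclic permutation of the blocks. The lift of order $3$ of $y|_{U_1}$ to $\Spin(8)$ is conjugate to $\exp\bigl(\frac{2\pi i}3(1,1,-2,0)\bigr)$, which rotates three planes in each of the three eight-dimensional representations. Let $\tilde y \in \Spin(24)$ be its diagonal image after triality.

The elements $\tilde s$ and $\tilde y$ commute, preserve $W$, and agree with $s$ and $y$ on $W_{\mathrm{ev}}$. By Schur's lemma they agree with them on $W_{\mathrm{odd}}$ up to sign, and hence exactly, since all have order $3$.

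Let $\fg'$ be $\su(3)$, $\so(5)$, or $\su(2)^4$, with $A$ acting as $\Pi + j[0]$ for $j = 0,1,2$ respectively. Then $A \subset \Spin(24)\times\SO(10+2j)$ fixes a superconformal vector in
$$V^{f\natural}\otimes\Fer(\mathfrak t\oplus\fg') = V_N, \qquad N = \rD_{12}^+\oplus\bZ^{5+j}.$$
Being abelian of odd order, $A$ lies in a maximal torus, which we may take to be the torus of this lattice presentation. The elements $y^{\pm1}$ rotate $9$ planes in $\bR^{24}$ and $3$ in $\mathfrak t\oplus\fg'$. The other six nontrivial elements permute the three blocks cyclically, so they rotate $8$ planes in $\bR^{24}$; they rotate $4$ in $\mathfrak t\oplus\fg'$.

Each nonzero element of $A$ is thus represented by an integer vector $x \in N$ with exactly $12$ coordinates prime to $3$. In particular $x\cdot x \equiv 0 \bmod 3$. Suppose that $k \in \{8,9\}$ of these coordinates belong to the first summand. As $\rD_{12}^+ \subset \bZ^{12}\cup(\bZ+\frac12)^{12}$, every vector in $\frac13x + N$ has norm at least
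$$\min\Bigl(\frac k9,\ \frac k{36} + \frac{12-k}4\Bigr) + \frac{12-k}9 = \frac43.$$
So the Lemma in \S\ref{subsec.neighbours} applies. Exactly $j$ of the coordinates of $\bZ^{5+j}$ have trivial $A$-character. The result is therefore $\Lambda'\oplus\bZ^j$, with $\Lambda'$ of rank $17$ and without vectors of norm $1$.

\subsection{Existence for $\rO_{23}$}\label{subsec.23}

Let $\hat A = \bF_2^4$, with elements written as in \eqref{eq.spread}. We grade $\fg = \su(2)^8\oplus\so(5)\oplus\su(2)^4$ by $\hat A\times\bF_2$ as follows.
\begin{itemize}
\item Partition $\hat A$ into the pairs $\{0,15\}$, $\{2,3\}$, $\{4,6\}$, $\{8,12\}$, $\{1,9\}$, $\{10,11\}$, $\{5,7\}$, $\{13,14\}$. For each pair $\{a,b\}$, give the standard basis of one $\su(2)$ the degrees $(a,1)$, $(b,1)$, $(a+b,0)$. The sums $a+b$ are $15,1,2,4,8$ and $1,2,3$.
\item Grade $\so(5) = \Alt^2\bR^5$ by giving a basis of $\bR^5$ the degrees $(a,0)$ with $a = 15,1,2,4,8$. The pairwise sums are the other ten nonzero elements of $\hat A$.
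\item Grade the last four copies of $\su(2)$ by the last four lines in \eqref{eq.spread}, placed in $\hat A\times\{0\}$.
\end{itemize}
Write $\fg = \mathfrak k\oplus U$ according to the $\bF_2$-degree. Then $U$ is the regular representation of $A$, and $\mathfrak k$ contains each nontrivial real character twice. The superconformal vector of $\Fer(\fg)$ is $A$-fixed and lies in
$$\Fer(U)_{\mathrm{ev}}\otimes\Fer(\mathfrak k) \subset V_{\rE_8}\otimes V_{\bZ^{15}}.$$
Here $A$ acts on $V_{\bZ^{15}}$ through the multiset $S$, with all nonzero weights equal to $8$.

Each nontrivial element of $A$ negates eight coordinates of $U$, and any two distinct ones share four. So the preimage of $A$ in $\Spin(U)$ is elementary abelian, and we may lift $A$ to $\Spin(U)$. It then acts on $V_{\rE_8}$ and on $\mathfrak e_8 = \Alt^2U\oplus\mathbf{128}$. Every nontrivial element has trace $-8$ on $\Alt^2U$ and trace $0$ on $\mathbf{128}$. Thus the fixed subalgebra of $\mathfrak e_8$ has dimension $(248 - 15\cdot8)/16 = 8$.

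Since $\Alt^2U$ has no fixed vectors, this subalgebra lies in $\mathbf{128}$, and so it is abelian. In the compact form it is therefore a Cartan subalgebra, and $A$ lies in the corresponding maximal torus. Use this torus to present $V_{\rE_8}$ as a lattice VOA, so that $A \subset \rE_8/2\rE_8$. A nonzero class in $\rE_8/2\rE_8$ has minimal norm $2$ or $4$, and the classes of roots have trace $24$ on $\mathfrak e_8$. So every nonzero element of $A$ has minimal norm $4$.

In $N = \rE_8\oplus\bZ^{15}$, all representatives of nonzero elements of $A$ therefore have norm divisible by $4$ and at least $12$. The Lemma in \S\ref{subsec.neighbours} gives a unimodular lattice of rank $23$, without vectors of norm $1$, whose SVOA is supersymmetric. By \S\ref{subsec.ramond} it is $\rO_{23}$. This completes the proof of Theorem~B. \qed

\section{Rank $24$ and type $\rE$}\label{sec.last}

\subsection{Failure in rank $24$}

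Let $\Lambda$ be the orthogonal sum of $\rE_8$ and the rank-$16$ lattice with root system $\rD_8^2$. Its shortest characteristic vectors have norm $8 = 24/3$. But every vector of norm $3$ lies in the second summand, and there are none of norm $1$. So every field of spin $\frac32$ commutes with $V_{\rE_8}$, and $V_\Lambda$ is not supersymmetric. An extension of Theorem~B to rank $24$ thus needs a further hypothesis; compare \cite[Conjecture~6.1]{KY23}.

\subsection{A dichotomy for $\rE_{8,2}$}

Let $V$ be the SVOA with even part $\rE_{8,2}$, of central charge $15\frac12$. It is conjectured in \cite{JF19} not to be supersymmetric. We cannot decide this, but Theorem~A shows how narrowly it would fail.

By \cite[\S6.4]{JF19}, an orbifold of $V$ by $\bF_2^5$ is $\Fer(31)$. So $V$ contains the subalgebra of $\Fer(31)$ fixed by the dual group $A$, which acts through its $31$ nontrivial characters. Choose $0 \neq v \in \hat A$, and partition the nonzero vectors of $\hat A/v$ into five lines. The six preimages of the points of a line are the degrees of a grading of $\su(2)^2$, in which the elements of $A$ not killed by $v$ exchange the two factors. Thus $\su(2)^{10}$ provides a real super Virasoro vector in $V$ of central charge $15$.

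By \S\ref{subsec.approx}, the maximum of $\kappa$ on $V$ is therefore either $15$ or $15\frac12$. The conjecture is equivalent to the inequality $\|a_{(0)}a\|^2 \geq \frac3{10}\|a\|^4$ for all real $a$ in the $3875$-dimensional representation of $\rE_8$, and this inequality is attained.

\begin{thebibliography}{GHKO92}

\bibitem[AL17]{AL17}
C.~Ai and X.~Lin.
On the unitary structures of vertex operator superalgebras.
{\em J. Algebra}, 487, 2017. arXiv:1510.08609.

\bibitem[BDL21]{BDL21}
J.-B.~Bae, Z.~Duan, and S.~Lee.
Can the energy bound $E\geq0$ imply supersymmetry?
arXiv:2112.14130.

\bibitem[BEHH92]{BEHH92}
R.~Blumenhagen, W.~Eholzer, A.~Honecker, and R.~H\"ubel.
New $N{=}1$ extended superconformal algebras with two and three generators.
{\em Internat. J. Modern Phys. A}, 7, 1992.

\bibitem[CGH23]{CGH23}
S.~Carpi, T.~Gaudio, and R.~Hillier.
From vertex operator superalgebras to graded-local conformal nets and back.
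arXiv:2304.14263.

\bibitem[Dun07]{Dun07}
J.~F.~Duncan.
Super-moonshine for Conway's largest sporadic group.
{\em Duke Math. J.}, 139(2):255--315, 2007.

\bibitem[Elk95]{Elk95}
N.~D.~Elkies.
Lattices and codes with long shadows.
{\em Math. Res. Lett.}, 2:643--651, 1995. arXiv:math/9906086.

\bibitem[FQS86]{FQS86}
D.~Friedan, Z.~Qiu, and S.~Shenker.
Details of the non-unitarity proof for highest weight representations of the Virasoro algebra.
{\em Comm. Math. Phys.}, 107:535--542, 1986.

\bibitem[GHKO91]{GHKO91}
A.~Giveon, M.~B.~Halpern, E.~B.~Kiritsis, and N.~A.~Obers.
Exact $C$-function and $C$-theorem on affine-Virasoro space.
{\em Nuclear Phys. B}, 357, 1991.

\bibitem[GHKO92]{GHKO92}
A.~Giveon, M.~B.~Halpern, E.~B.~Kiritsis, and N.~A.~Obers.
The superconformal master equation.
{\em Internat. J. Modern Phys. A}, 7, 1992.

\bibitem[GJF18]{GJF18}
D.~Gaiotto and T.~Johnson-Freyd.
Holomorphic SCFTs with small index.
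arXiv:1811.00589.

\bibitem[GO85]{GO85}
P.~Goddard and D.~Olive.
Kac--Moody algebras, conformal symmetry and critical exponents.
{\em Nuclear Phys. B}, 257(2):226--252, 1985.

\bibitem[HM23]{HM23}
G.~H\"ohn and S.~M\"oller.
Classification of self-dual vertex operator superalgebras of central charge at most 24.
arXiv:2303.17190.

\bibitem[JF19]{JF19}
T.~Johnson-Freyd.
Supersymmetry and the Suzuki chain.
arXiv preprint, 2019.

\bibitem[Kac98]{Kac98}
V.~Kac.
{\em Vertex algebras for beginners}.
American Mathematical Society, second edition, 1998.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In {\em Algebraic geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

\bibitem[KY23]{KY23}
K.~Kawabata and S.~Yahagi.
Elliptic genera from classical error-correcting codes.
arXiv:2308.12592.

\bibitem[Li96]{Li96}
H.~Li.
Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules.
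In {\em Moonshine, the Monster, and related topics}, Contemp. Math. 193, pages 203--236, 1996.

\bibitem[Mil63]{Mil63}
J.~Milnor.
{\em Morse theory}.
Princeton University Press, 1963.

\bibitem[MN93]{MN93}
W.~Meyer and W.~Neutsch.
Associative subalgebras of the Griess algebra.
{\em J. Algebra}, 158:1--17, 1993.

\bibitem[Mor18]{Mor18}
Y.~Moriwaki.
On classification of conformal vectors in vertex operator algebra and the vertex algebra automorphism group.
arXiv:1810.04899.

\bibitem[MS23]{MS23}
G.~W.~Moore and R.~K.~Singh.
Beauty and the beast part 2: apprehending the missing supercurrent.
arXiv:2309.02382.

\bibitem[NR66]{NR66}
A.~Nijenhuis and R.~W.~Richardson.
Cohomology and deformations in graded Lie algebras.
{\em Bull. Amer. Math. Soc.}, 72:1--29, 1966.

\bibitem[Ric68]{Ric68}
R.~W.~Richardson.
Compact real forms of a complex semi-simple Lie algebra.
{\em J. Differential Geom.}, 2:411--419, 1968.

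\end{thebibliography}

\end{document}
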